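\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\homo}{{\mathrm H}}
\begin{document}
\title{Embedding infinite cyclic covers of knot spaces\\ of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stallings asked for which knots the infinite cyclic cover of the exterior can be embedded in $\mathbb S^3$. For non-fibred knots of genus 1, Jiang, Ni, Wang and Zhou showed that if an embedding exists, then there is one for which the deck transformation extends over $\mathbb S^3$, and they found the Alexander polynomials that occur.

We treat all genera and all compact targets. The cover embeds in a compact 3-manifold $Y$ if and only if it has an embedding for which a power of the deck transformation extends over a compact submanifold of $Y$. The submanifold is needed: in every genus $g\ge2$ there are knots whose covers embed in $\mathbb S^3$, although no power of the deck transformation ever extends over $\mathbb S^3$.

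We deduce that a knot polynomial belongs to a knot whose cover embeds in $\mathbb S^3$, or in some compact 3-manifold, exactly when each of its irreducible factors has leading or constant coefficient $\pm1$.

\vskip 0.2 true cm
{\it Keywords:} Infinite cyclic covers; Embeddings of 3-manifolds; Alexander polynomial.

{\it MSC:} 57K10, 57K30, 57M10
\end{abstract}

\begin{center}{\bf \S 1. Introduction}\end{center}

Throughout, 3-manifolds are orientable. The symbol $\setminus$ stands for cutting along a surface or deleting the interior of a submanifold.

Let $M$ be a compact connected 3-manifold, $S\subset M$ a connected non-separating two-sided proper surface, and $X=M\setminus S$. We always assume that $\partial S$ cuts $\partial M$ into annuli, each running from one copy of $S$ in $\partial X$ to the other. This holds if $M$ is closed, and if $M$ is a knot exterior $E(k)$ and $S$ is a Seifert surface. Let $\widetilde M_S$ (for a knot, $\widetilde E(k)$) be the infinite cyclic cover dual to $S$, with deck transformation $\tau$. The lifts of $S$ are $S_n=\tau^n(S_0)$, the part between $S_m$ and $S_n$ is $X_{[m,n]}$, and $X_n=X_{[n,n+1]}$.

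We study two questions from the paper \cite{JNWZ} of Jiang, Ni, Wang and Zhou. The first is attributed there to Stallings.

{\bf Question 1.} {\it For which knots $k$ is there an embedding of $\widetilde E(k)$ in $\mathbb S^3$?}

{\bf Question 2.} {\it For which $(M,S)$ is there an embedding of $\widetilde M_S$ in a compact 3-manifold?}

{\bf Definition 1.1} (\cite{JNWZ}) If $f$ is a self-homeomorphism of $W$, the notation $(\widetilde M_S,\tau^p)\subset(W,f)$ means that $\widetilde M_S$ can be embedded in $W$ so that $f$ restricts to $\tau^p$. {\it Property $IE$} of a knot $k$ is the existence of an embedding $\widetilde E(k)\subset\mathbb S^3$. {\it Property $DIE$} is the existence of an $f$ with $(\widetilde E(k),\tau)\subset(\mathbb S^3,f)$.

The main theorem of \cite{JNWZ} concerns non-fibred knots of genus 1. For these, Property $IE$ implies Property $DIE$, and the Alexander polynomials that occur are exactly $1$ and $2t^2-5t+2$. In higher genus that paper treats connected sums. Later Gordon \cite{Go} proved that the cover of the untwisted Whitehead double of a non-trivial knot embeds in no compact 3-manifold, and Yang \cite{Y} constructed further knots with this property. We know of no earlier characterization in higher genus, either of the knots or of their polynomials.

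The paper is arranged as follows.

\S 2 contains the constructions. In \S 2.1 we put the construction of \cite{JNWZ} in the form we need, and in \S 2.2 we use it to realize Alexander polynomials. In \S 2.3 we show that the genus 1 theorem does not extend as it stands (Theorem 2.3):
\begin{quote}\it
In each genus $g\ge 2$, infinitely many knots have Property $IE$ but not Property $DIE$, even if $\tau$ is replaced by a power.
\end{quote}

\S 3 is the main part. There we prove that the construction of \S 2.1 accounts for all embeddable covers. This gives a necessary and sufficient condition in Question 1, and in Question 2 under our assumption on $\partial M$ (Theorem 3.9):
\begin{quote}\it
$\widetilde M_S$ embeds in a compact 3-manifold $Y$ if and only if $(\widetilde M_S,\tau^p)\subset(W,f)$ for some $p\ge1$, some compact submanifold $W\subset Y$ and some homeomorphism $f:W\to W$.
\end{quote}

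In \S 4 we determine the polynomials (Theorem 4.1):
\begin{quote}\it
A knot polynomial is that of a knot with Property $IE$ if and only if each of its irreducible factors has leading or constant coefficient $\pm1$. If this fails for $\Delta_k$, then $\widetilde E(k)$ embeds in no compact 3-manifold.
\end{quote}
For example, no compact 3-manifold contains the cover of $5_2$, or of any non-fibred special alternating knot.

{\bf Comments.}

1. The genus 1 proof rests on the fact that a torus in $\mathbb S^3$ bounds a solid torus, and on Gabai's surgery theorems. In their place we use a minimality argument over sets of levels of positive density. The use of the finiteness theorem of \cite{FF} for this problem comes from \cite{JNWZ}, and \S 2.3 applies Haken finiteness to companion tori as in \cite{Go}.

2. Finding a short meridian by averaging over the boundary of a planar surface is an idea of Jaco and Rubinstein; see \cite{JSe}. Related results on short meridians are in \cite{La} and \cite{MSTW}.

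3. We do not know whether one can always take $p=1$ in Theorem 3.9. The proof gives no bound on $p$ or on the complexity of $W$, so it does not provide an algorithm.

\begin{center}{\bf \S 2. Knots of every genus with Property $IE$}\end{center}

{\bf \S 2.1. A construction of embedded covers}

A {\it block} from $F$ to $G$ is a compact 3-manifold $V$ whose boundary is the union of two disjoint surfaces, the {\it bottom} $F$ and the {\it top} $G$, and of annuli joining $\partial F$ to $\partial G$, the {\it sides}. These may be disconnected or empty. A {\it filling} of $F$ is a compact 3-manifold $P$ with $F\subset\partial P$. Gluing along $F$ gives a filling $PV$ of $G$, and blocks are stacked in the same way. An equation between two fillings of $G$, or two blocks with top $G$, means that they are homeomorphic by a map which is the identity on $G$.

Identifying $S_0$ with $S_1$ by $\tau$, we regard $X=X_0$ as a block from $S$ to $S$. Then $X^p=X_{[0,p]}$. A filling $P$ can also be glued to the top of $X^p$, giving a filling $X^pP$ of the bottom. The following is a variant of \cite[\S 2.1]{JNWZ}.

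{\bf Proposition 2.1} {\it Suppose that $P^-,P^+$ are fillings of $S$ such that, for some $p\ge1$,
$$P^-X^p=P^-,\qquad X^pP^+=P^+.\eqno(2.1)$$
Let $W=P^-\cup_SP^+$. Then $(\widetilde M_S,\tau^p)\subset(W,f)$ for a homeomorphism $f$, with $S_0=S$ and $f(P^-)=P^-\cup X_{[0,p]}$.}

\begin{proof}
Write $W=P^-X^pP^+$ by the second equation. The equations give homeomorphisms $P^-\to P^-X^p$ and $X^pP^+\to P^+$ which agree with $\tau^p$ on $S_0$. Together they define $f$. The sets $f^i(P^-)$ are nested, and the regions $f^i(X^p)$ between them are glued to each other as in $\widetilde M_S$.
\end{proof}

{\bf \S 2.2. Knots with prescribed Alexander polynomial}

{\bf Proposition 2.2} {\it Let $\phi\in\mathbb Z[t]$ be monic of degree $g\ge1$, with $\phi(1)=\pm1$. Then some knot with Property $IE$ has Alexander polynomial $\phi(t)\phi(t^{-1})$.}

\begin{proof}
Let $C_\phi$ be the companion matrix of $\phi$, and $L=(I-C_\phi)^{-1}\in GL_g(\mathbb Z)$.

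Step 1. {\it The knot.} Let $S$ be a disk with $2g$ bands, whose cores $a_i,b_i$ form a standard symplectic system. Put $N=S\times[-1,1]$ and $c^\pm=c\times\{\pm1\}$. The curves $a_i^-,b_i^+$ are disjoint and dual to the disks $(\text{cocore of a band})\times[-1,1]$. Hence $N=H_a\natural H_b$, where $H_a$ and $H_b$ are boundary connected sums of solid tori with longitudes $a_i^-$ and $b_i^+$ respectively. The meridian disks $D_i$ of $H_b$ come from the $b$-bands.

Take the genus $g$ Heegaard splitting $\mathbb S^3=H\cup(C\times[0,1])\cup H'$. Embed $N$, preserving orientation, so that $H_a=H$, $H_b=H'$, and the 1-handle joining them is a vertical tube in $C\times[0,1]$. We can arrange that the $a_i^-$ bound disks in $\mathbb S^3\setminus H_a$, that the $b_i^+$ bound disks in $\mathbb S^3\setminus H_b$, and that ${\rm lk}(a_i^-,b_j^+)=L_{ij}$. Indeed, by handle slides every automorphism of $\homo_1(H')$ is induced by an orientation preserving homeomorphism of $(\mathbb S^3,H')$. Let $k=\partial S\times\{0\}$. Then
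$$X=\mathbb S^3\setminus N=(C\setminus\text{disk})\times[0,1]$$
is a block from $S\times\{-1\}$ to $S\times\{1\}$.

Step 2. {\it Property $IE$.} Let $P^-$ (resp. $P^+$) be the filling obtained from a collar of $S$ by adding 2-handles along the $a_i$ (resp. the $b_i$). The curves $a_i^-$ form a complete meridian system of $(C\times[0,1])\cup H_b$. So $P^-X$ is a handlebody of genus $g$ in which all $\partial D_i$ are null-homotopic. On $\partial N$ compressed along the $D_i$, the curve $a_j^+$ is parallel to $a_j^-$. Thus the $a_j^+$ bound disks in $P^-X$, and they form a complete meridian system. This says that $P^-X=P^-$. Symmetrically $XP^+=P^+$. Since $P^-\cup_SP^+$ is a ball, Proposition 2.1 gives Property $IE$.

Step 3. {\it The polynomial.} With the appropriate orientation convention for the $b_i$, the Seifert matrix is
$$\left(\begin{array}{cc}0&L\\ L^T-I&0\end{array}\right).$$
As $tL-(L-I)=L(tI-C_\phi)$, we get $\Delta_k(t)=\phi(t)\phi(t^{-1})$ up to a unit.
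\end{proof}

{\bf \S 2.3. Property $IE$ does not imply Property $DIE$}

{\bf Theorem 2.3} {\it For each $g\ge2$ there are infinitely many knots $k$ of genus $g$ with Property $IE$ such that $(\widetilde E(k),\tau^p)\subset(\mathbb S^3,f)$ holds for no $p\ge1$ and no $f$.}

\begin{proof}
Step 1. {\it The knots.} Let $k_0$ be the connected sum of $g$ figure-eight knots, $S$ its fibre, and $X'=E(k_0)\setminus S=S\times[0,1]$. Let $S',S''\subset{\rm int}\,S$ be disjoint copies of the fibres of the first two summands, invariant under the monodromy. Put $\lambda=\partial S'$, and let $x\subset S''$ be the core of a Hopf band. Join $\lambda$ to $x$ by an arc, and place the resulting graph in $S\times\{1/2\}$. By making the first summand small and attaching it to that Hopf band, we may assume that $x$ bounds a disk in $\mathbb S^3$ meeting the graph only in $x$.

Let $H\subset X'$ be a regular neighborhood of the graph. Let $m_1\subset\partial H$ be the longitude of $\lambda$ given by the annulus $\lambda\times[0,1]$, and $m_2$ the longitude of $x$ given by the disk. Identify $H$ with the exterior of two components of the Borromean rings joined by an unknotted arc, so that $m_1,m_2$ are their meridians. Let $\eta\subset H$ be the third component. It represents a commutator of $m_1$ and $m_2$, and it bounds a disk once a 2-handle is attached to $H$ along either $m_1$ or $m_2$.

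We now use the standard satellite (infection) operation. Take a non-trivial knot $K$ and replace $N(\eta)$ by $E(K)$, gluing the meridian of $K$ to the longitude of $\eta$ and the longitude of $K$ to the meridian of $\eta$. Performed on an unknot in a ball, this operation returns a ball. Since $m_2$ bounds a disk in $\mathbb S^3\setminus H$, it turns $(\mathbb S^3,k_0)$ into a pair $(\mathbb S^3,k)$, and $X'$ into $X=E(k)\setminus S$. Homology is unchanged, so $\Delta_k=\Delta_{k_0}$ and $k$ has genus $g$. As $\eta$ has infinite order in $\pi_1E(k_0)$, the torus $\partial E(K)$ is incompressible in $E(k)$. A knot has only finitely many companions, so we obtain infinitely many knots $k$.

Step 2. {\it Property $IE$.} Let each of $P^\pm$ be a collar of $S$ with a 2-handle along $\lambda$. The monodromy preserves $\lambda$, so $P^-X'=P^-$. In $P^-X'$ the curve $m_1$ bounds a disk outside $H$, so $P^-X=P^-X'=P^-$. Likewise $XP^+=P^+$. The manifold $P^-\cup_SP^+$ is the connected sum of $T^2\times[0,1]$ and a handlebody, and it embeds in $\mathbb S^3$. Now apply Proposition 2.1.

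Step 3. {\it A relation which holds in every embedding.} Let $\widetilde E(k)\subset\mathbb S^3$, and let $Z$ be the exterior in $\mathbb S^3$ of a slightly shrunken copy of $S_0$. For $j\ge1$, the piece $X_j\subset Z$ contains a copy $E_j$ of $E(K)$. No two of the tori $\partial E_j$ are parallel in $Z$, so by Haken's finiteness theorem one of them compresses. It compresses to the outside of $E_j$, and $Z$ is irreducible, so this $E_j$ lies in a ball in $Z$. Killing $\pi_1E(K)$ in $\pi_1X$ gives $\pi_1X'/\langle\langle\eta\rangle\rangle$. Hence, for this $j$, the commutator $[\lambda,x]\in\pi_1S_j$ is trivial in $\pi_1Z$.

Step 4. {\it No power of $\tau$ extends.} Each $S_i$ and each $X_{[i,l]}$ carries $A=\homo_1(\widetilde E(k);\mathbb Q)$ isomorphically. For $u,v\in A$, let $\beta(u,v)$ be the linking number in $\mathbb S^3$ of representatives on $S_i$ and $S_l$, where $i<l$. It does not depend on $i,l$, and $\beta(u,v)-\beta(v,u)$ is, up to sign, the intersection form of $S$.

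Suppose that $\tau^p$ extends over $\mathbb S^3$. Then $\beta$ is $\tau^p$-invariant, and so is
$$\{v\in\homo_1(S';\mathbb Q):\beta(A,v)=0\}.$$
This subspace is proper, since the intersection form of $S'$ is non-zero. It is therefore zero, since the eigenvalues of $\tau^p$ on $\homo_1(S';\mathbb Q)$ are irrational. Thus $\homo_1(S'_j;\mathbb Q)$ injects into $\homo_1(Z;\mathbb Q)$, and so does $\homo_1(S''_j;\mathbb Q)$.

Now $\homo_1(Z)=\mathbb Z^{2g}$ and $\homo_2(Z)=0$. By Stallings' theorem \cite{St}, the graded Lie algebra of the lower central series of $\pi_1Z$ is free on $\homo_1(Z)$. The class of $[\lambda,x]$ in degree 3 is $\pm[[u,v],x]$, where $u,v$ is a basis of $\homo_1(S'_j)$. Since $u,v$ are independent and $x\ne0$ in $\homo_1(Z)$, this class is non-zero. This contradicts Step 3.
\end{proof}

\begin{center}{\bf \S 3. Every embeddable cover comes from the construction}\end{center}

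Given $\widetilde M_S\subset Y$, we consider the complements $Y_n=Y\setminus X_{[-n,n+1]}$. Among the blocks which occur in $Y_n$ for a set of $n$ of positive upper density, we choose one with simplest bottom (\S 3.2). Recurrence then produces a block which reproduces itself up to an error term, and a finiteness theorem shows that the error term is a product (\S 3.3).

{\bf \S 3.1. Planar surfaces and meridians}

A simple closed curve in a surface is {\it essential} if it bounds no disk there, and $i(\cdot,\cdot)$ is geometric intersection number. Incompressible surfaces may have disk components but not sphere components.

{\bf Lemma 3.1} {\it For a compact irreducible 3-manifold $Z$ and an integer $b$, there is an integer $h$ with the following property. Let $\mathcal G$ be a finite family of disjoint connected two-sided incompressible surfaces in $Z$, with first Betti numbers at most $b$. Suppose that at most $b$ complementary regions are parallelisms between a disk or annulus of $\mathcal G$ and a part of $\partial Z$. Then all but at most $h$ complementary regions are products between two members of $\mathcal G$.}

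\begin{proof}
The theorem of Freedman and Freedman \cite{FF} bounds, in terms of $Z$ and $b$, the number of parallelism classes of members other than $\partial$-parallel disks and annuli. So these members leave boundedly many non-product regions. Any member inside the ball or solid torus cut off by a $\partial$-parallel disk or annulus is again of this kind. Hence the remaining members are nested like the edges of a forest with at most $b$ leaves. Two nested disks, or two nested annuli, with no other member between them are parallel. So the remaining members add boundedly many non-product regions.
\end{proof}

In the rest of \S 3.1, $V$ is an irreducible block from $F$ to $G$, and $F$ is incompressible. An {\it $F$-annulus} is an incompressible annulus with both ends in $F$ which is not parallel into $F$. A two-sided proper surface $\Pi\subset V$ is {\it tight} if it misses the sides, has no disk components, is incompressible, and cannot be $\partial$-compressed into $F$. A {\it meridian} of a filling $P$ of $F$ is an essential curve in $F$ bounding a disk in $P$.

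{\bf Lemma 3.2} {\it Suppose that a curve $c\subset G$ bounds a disk in $PV$ but not in $V$. Then there is a tight surface $\Pi$ with $\Pi\cap G=c$ such that at least $|\chi(\Pi)|+1$ components of $\partial\Pi$ are meridians of $P$.}

\begin{proof}
Choose a disk $D$ bounded by $c$ and transverse to $F$, and let $\Pi=D\cap V$, with components $\Pi_i$. Choose $D$ to minimize first $\sum\beta_1(\Pi_i)^2$ and then $|D\cap F|$. A compression of $\Pi$ is realized by exchanging a subdisk of $D$, and a $\partial$-compression into $F$ by an isotopy of $D$. Both lower the sum. An innermost circle of $D\cap F$ which is inessential in $F$ can be removed by a disk exchange without raising the sum. So all circles are essential in $F$, and $\Pi$ is tight. If $D\cap P$ has $d$ disk components, then $1=\chi(D)\le\chi(\Pi)+d$.
\end{proof}

{\bf Lemma 3.3} {\it Suppose that $V$ has no $F$-annulus and that $c\subset G$ bounds no disk in $V$. Then there is a finite set of curves in $F$ which contains, up to isotopy, a meridian of every filling $P$ such that $c$ bounds a disk in $PV$.}

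\begin{proof}
Triangulate $V$ so that $F$ is a subcomplex and $c$ crosses each triangle at most once. Let $\Gamma$ be the 1-skeleton of $\partial V\setminus F$, regarded as a boundary pattern. A set is {\it clean} if it misses $\Gamma$, and $\partial$-compressions are now required to use clean disks. Then $(V,\Gamma)$ is irreducible and $\partial$-irreducible.

Take $\Pi$ from Lemma 3.2. Its components are incompressible and $\partial$-incompressible in $(V,\Gamma)$, because a clean $\partial$-compression across a triangle met by $c$ would give a compression. Make each component normal of least weight by an isotopy preserving $\Gamma$, and write it as a sum of fundamental surfaces. We use the Jaco--Oertel theorem in the form \cite[Theorem 4.1.36]{Ma}: the summands of such a surface are incompressible and $\partial$-incompressible, and none is a sphere, a projective plane or a clean disk.

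A clean summand has its boundary in $F$. It is not an annulus, as there is no $F$-annulus. It is not a M\"obius band, as the frontier of a neighborhood would be an $F$-annulus. So clean summands with boundary have $\chi\le-1$, and closed summands have $\chi\le0$. At most $|c\cap\Gamma|$ summands are not clean, and these have $\chi\le1$. Altogether, at most $|\chi(\Pi)|+2|c\cap\Gamma|$ summands have boundary. There are finitely many fundamental surfaces, so the total length of the boundary curves is at most $C(|\chi(\Pi)|+1)$, with $C$ independent of $P$. One of the meridians therefore has length at most $C$.
\end{proof}

Now suppose that $G$ is incompressible too. We recall the facts we need about the characteristic submanifold $\Phi$ of $(V,F\cup G)$, see \cite{JS,Jo}; components $D^2\times[0,1]$ of $V$ are ignored. The components of $\Phi$ are $I$-bundles and Seifert pairs, and every essential singular annulus with ends in $F\cup G$ is properly homotopic into $\Phi$. Apart from product regions between components of $\Phi$ and collars of the boundary, the complementary pieces double along $F\cup G$ to atoroidal pieces of the double of $V$, which are hyperbolic by Thurston's theorem \cite{Th}.

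Call a closed curve in $F$ {\it rigid} if it lies in a component of $F\setminus\Phi$ with $\chi<0$, or in a torus of $F$ which meets no essential annulus. A rigid curve is thus homotopic into a hyperbolic piece of the double.

{\bf Lemma 3.4} {\it Let $G$ be incompressible, let $a\subset F$ be a closed curve, and let $\Pi$ be tight.

(1) If $a'$ is homotopic to $a$ in $V$, then $i(a,\Pi\cap F)\le|a'\cap\Pi|$.

(2) If $a$ is rigid, then $i(a,\Pi\cap F)\le C_a|\chi(\Pi)|$, where $C_a$ depends only on $V$ and $a$.}

\begin{proof}
(1) The double of $\Pi$ along $F$ is incompressible, hence $\pi_1$-injective. So in the universal cover of $V$, a lift of $\Pi$ meets a lift of $F$ in at most one line. Fix a lift of $a$. Modulo the translation along it, $i(a,\Pi\cap F)$ such lines separate its two ends. They lie in distinct lifts of $\Pi$, all of which must be crossed by the corresponding lift of $a'$.

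(2) We may assume that $V$ is connected. First $\partial$-compress $\Pi$ into $G$ as long as possible, discarding disks. This keeps $\Pi$ tight, leaves $\Pi\cap F$ unchanged, and does not raise $|\chi(\Pi)|$. Double $V$ along $F\cup G$, and again along the remaining boundary if there is any. We get a closed Haken manifold $\widehat V$ with a folding map onto $V$. The preimage $\widehat\Pi$ of $\Pi$ is closed and incompressible, and $|\chi(\widehat\Pi)|\le4|\chi(\Pi)|$.

By Leeb \cite[Proposition 2.3 and Theorem 3.3]{Le}, a closed Haken manifold with a hyperbolic piece has a metric of non-positive curvature, obtained on the hyperbolic pieces by rescaling and altering the cusps. Fix such a metric on $\widehat V$. Fix a solid torus $S^1\times D^2$, with core homotopic to $a$, on which the curvature is at most $-\epsilon<0$. By \cite{FHS}, least area representatives of the components of $\widehat\Pi$ are embeddings or double covers, with disjoint or equal images, so a small perturbation of them is isotopic to $\widehat\Pi$. By the Gauss equation and Gauss--Bonnet, their total area in $S^1\times D^2$ is at most $2\pi|\chi(\widehat\Pi)|/\epsilon$. Projecting to $D^2$, we find a circle $S^1\times\{z\}$ meeting them in at most $C_a|\chi(\Pi)|$ points, counted with multiplicity. Undo the isotopy, fold this circle into $V$, and apply (1).
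\end{proof}

{\bf \S 3.2. Minimal models}

In \S 3.2 and \S 3.3, $\Sigma$ is a compact surface, and $B$ is a disjoint union of connected blocks, one from each component of $\Sigma$ to itself. We are given irreducible fillings $Y_n$ of $\Sigma$ with
$$Y_n=Y_{n+1}B\qquad(n\ge0).\eqno(3.1)$$

A set of natural numbers is {\it large} if it has positive upper density. If a finite union of sets is large, so is one of them. A block is {\it anchored} if each of its components meets the top. If $PU$ is irreducible and $U$ is anchored, then $P$ is irreducible, since a ball in the interior of $PU$ cannot contain a component of $U$.

A {\it model} consists of an anchored block $U$ from a surface $F$ without spheres to $\Sigma$, a large set $I$, and decompositions
$$Y_n=P_nU\qquad(n\in I).$$
A torus of $F$ is {\it filled} if it bounds a solid torus component of $P_n$. We require the set of filled tori and the number of components of $P_n$ to be independent of $n\in I$. The {\it complexity} of the model is the triple
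$$\bigl(-\chi(F),\ \text{number of components of }P_n,\ \text{number of filled tori}\bigr),$$
ordered lexicographically.

Any block $U$ with $Y_n=P_nU$ for a large set of $n$ can be {\it trimmed} to a model. To do so, move the components of $U$ which miss $\Sigma$ into $P_n$; add to $U$ the balls bounded by spheres in its bottom; and pass to a large subset. Trimming changes the bottom only by deleting closed components. In particular a collar of $\Sigma$ gives a model. Since $-\chi(F)\ge-|\partial\Sigma|$, there are models of least complexity, which we call {\it minimal}. If $U$ is minimal, so is $UB^m$, with $Y_{n-m}=P_nUB^m$. Minimality also survives replacing $I$ by a large subset.

{\bf Lemma 3.5} {\it A minimal model has the following properties.

(1) $U$ is irreducible and $F$ is incompressible in $U$.

(2) Let $c\subset F$ be an essential curve, and $\gamma$ a union of disjoint curves on the components of $F$ which are not tori. Consider the $n\in I$ for which $P_n$ has a meridian obtained from $c$ by Dehn twists along components of $\gamma$. These $n$ do not form a large set.

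(3) $U$ contains no $I$-bundle over a connected surface with $\chi<0$ whose horizontal boundary is a $\pi_1$-injective subsurface of $F$.

(4) Cutting $U$ along an $F$-annulus and trimming gives another minimal model.}

\begin{proof}
(1) An essential sphere in $U$ bounds a ball in $Y_n$ containing a component of $P_n$. Adding this ball to $U$ gives a block independent of $n$, and lowers the complexity. If a torus of $F$ were compressible, it would now bound a solid torus component of $U$, whereas $U$ is anchored. If another component were compressible, cutting along the disk would lower $-\chi(F)$ without creating spheres, and trimming would give a smaller model.

(2) Suppose the set is large. If $c$ lies on a torus, add to $U$ the solid torus with meridian $c$. This lowers the number of components of $P_n$. Otherwise push $\gamma$ into $U$ and drill it out, obtaining $U'$. Each twist along a component of $\gamma$ extends to a homeomorphism of $U'$ fixing $\Sigma$, namely the twist along the annulus joining that component to the corresponding new torus. So one and the same block, $U'$ with a 2-handle along $c$, occurs in $Y_n$ for a large set of $n$. Its bottom has no spheres and has Euler characteristic $\chi(F)+2$, contradicting minimality.

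(3) Move the bundle into $P_n$. This lowers $-\chi(F)$ and creates no spheres. Trimming gives a smaller model.

(4) The cut preserves $\chi(F)$ and creates no spheres. Neither the cut nor the trimming raises the first two entries of the complexity, so both entries are unchanged. Thus exactly one component $P'$ of $P_n$ is enlarged, say to $P''$. Suppose that $P''$ is bounded by a filled torus. Then $\partial P'\subset F$ has Euler characteristic 0, so it consists of tori. They compress in the solid torus $P''\subset P'\cup U$, so by (1) one of them compresses in $P'$. As $P'$ is irreducible, it is a solid torus. Hence the third entry does not rise either.
\end{proof}

{\bf Lemma 3.6} {\it There is a minimal model $U$ such that no $UB^m$ contains an $F$-annulus with an end on a filled torus.}

\begin{proof}
Start with any minimal model. Suppose that $UB^m$ contains an $F$-annulus $A$ with an end of slope $a$ on a filled torus $\partial P_n'$. Let $\mu_n'$ be the meridian of $P_n'$. By Lemma 3.5 (2) we may assume $\mu'_n\ne a$. Cut along $A$ and trim. The complexity is unchanged, so both ends of $A$ lie on $\partial P_n'$, and $P_n'$ grows to a solid torus $P_n''$ bounded by a new filled torus.

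The manifold $P_n'\cup N(A)$ is Seifert fibred over an annulus or a M\"obius band, with fibre $a$, so its boundary is incompressible. Hence the base is an annulus, and trimming has added a solid torus along one boundary component. The annulus $A$ winds $q\ge2$ times around this solid torus, since $A$ is incompressible and not parallel into $F$. So $P_n''$ is fibred over a disk with cone points of orders $q$ and $i(\mu'_n,a)$. Let $\mu_n''$ be its meridian and $a''$ the fibre slope on its boundary. Since $P''_n$ is a solid torus,
$$i(\mu_n',a)=1,\qquad i(\mu_n'',a'')=q.$$

Pass to the new model and continue. The operation is never applied to a torus that it has produced. For otherwise the first equation would give $i(\mu_n'',b)=1$ for a fixed slope $b$ and a large set of $n$. By the second equation $b\ne a''$, so there would be only finitely many possibilities for $\mu_n''$, contrary to Lemma 3.5 (2). The process therefore stops.
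\end{proof}

{\bf Lemma 3.7} {\it Let $U=VQ$ be a minimal model, where $V$ is a block from $F$ to $G$ and $Q$ is an anchored block from $G$ to $\Sigma$. If a curve $c\subset G$ bounds a disk in $P_nV$ for a large set of $n\in I$, then $c$ bounds a disk in $V$.}

\begin{proof}
Replace $I$ by that large set. The block $V$ is irreducible and $F$ is incompressible in it. If $V$ has no $F$-annulus, the conclusion follows from Lemmas 3.3 and 3.5 (2).

An $F$-annulus of $V$ is also one of $U$, since $Q$ is anchored. Cutting along it and trimming gives a minimal model $V_1Q$, with $V_1\subset V$, which satisfies the same hypothesis. So it suffices to show that this cannot be repeated for ever.

Suppose it can. We get $V\supset V_1\supset V_2\supset\cdots$, with bottoms $F_1,F_2,\dots$ which we make disjoint, and $F_i$-annuli $A_i$ lying between $F_i$ and $F_{i+1}$. By Lemma 3.5 (1) and (2), $F_i$ is incompressible to both sides in $V$. Also $\chi(F_i)=\chi(F)$, so the Betti numbers of the components are bounded. Each $F_i$ meets each side of $V$ in one circle. Hence a complementary region which is a parallelism between a disk or annulus and $\partial V$ contains a component of $F\cup G$, and there are boundedly many such regions. By Lemma 3.1, for some $i$ the region containing $A_i$ is a product between a component of $F_i$ and a component of $F_{i+1}$. Then $A_i$ is parallel into $F_i$, a contradiction.
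\end{proof}

{\bf \S 3.3. A block which reproduces itself}

{\bf Proposition 3.8} {\it There are $p\ge1$ and a block $Q$ with top $\Sigma$ such that $QB^p=Q$, and $Y_n=PQ$ for some $n$ and some filling $P$. Each component of $Q$ contains exactly one component of $\Sigma$.}

\begin{proof}
Fix a minimal model $Y_n=P_nU$, $n\in I$, as in Lemma 3.6.

{\bf Step 1.} {\it Recipes.}

A {\it recipe} $\rho$ is a sequence $B^m=Q_0,Q_1,\dots,Q_l=Q$ of anchored blocks with top $\Sigma$, where $m\ge1$, in which each step is of one of two kinds:

(a) $Q_{i+1}$ is $Q_i$ with a 2-handle or a 3-handle attached to its bottom;

(b) $Q_{i+1}$ is a specified sub-block of $Q_i$, that is, $Q_i=VQ_{i+1}$ for a block $V$.

\noindent No step joins two components, so each component of $Q$ contains exactly one component of $\Sigma$.

Let $P$ be a filling of $\Sigma$ with $PB^m$ irreducible. We try to carry out $\rho$ inside $PB^m$, finding each handle in the complement of the current block. If we succeed, we obtain a decomposition $PB^m=\rho(P)Q$. All the complements are irreducible, so the core of a 2-handle is determined up to isotopy by its boundary. Consequently, {\it whether a step can be carried out, and the filling which remains after it, depend only on the filling $P$.}

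{\bf Step 2.} {\it There is a recipe $\rho$ giving $UB^m=RQ$, where the bottom $G$ of $Q$ is incompressible in $R$ and in every $QB^j$.}

Consider all recipes which can be carried out in some $UB^m$ and whose last bottom $G$ has no spheres. Choose one minimizing first $-\chi(G)$ and then the number of components of $G$. Note that $B^j$ may be appended to all terms of a recipe. A compression of $G$ in $R$ is a step (a). A compression in $QB^j$, followed by discarding components which miss $\Sigma$, is a step (b). Spheres can then be capped by steps (a). The result would lower $-\chi(G)$, or remove a torus from $G$. So there is no compression.

{\bf Step 3.} {\it For some $p>m$ we have $QB^p=TQ$, where $T=\rho(QB^{p-m})$ is an anchored block from $G$ to $G$ with incompressible top and bottom.}

The translates of $I$ by multiples of $m+1$ have the same positive upper density, so two of them have large intersection. Thus there is $p>m$ for which
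$$J=\{n\in I: n-p\in I,\ n\ge p+m\}$$
is large. For $n\in J$ we have
$$P_nRQB^{p-m}=P_nUB^p=Y_{n-p}=P_{n-p}U.\eqno(3.2)$$

We show by induction that $\rho$ can be carried out in $QB^p$. Suppose we have reached $QB^p=T_iQ_i$. A step (b) can always be performed. A sphere in the bottom of $Q_i$ bounds a ball in $RT_i$, and this ball misses the incompressible surface $G$, so it lies in $T_i$. Finally let the next step be a 2-handle along $c$. The recipe can be carried out for the right side of (3.2). By Step 1, $c$ bounds a disk in $P_nRT_i$ for all $n\in J$. Apply Lemma 3.7 to the minimal model $UB^{m+p}=(RT_i)Q_i$. It shows that $c$ bounds a disk in $RT_i$. As $G$ is incompressible, $c$ bounds a disk in $T_i$. This completes the induction, and $QB^p=TQ$.

The block $T$ is anchored because $QB^p$ is, and its bottom is incompressible by Step 2. Applying $\rho$ to (3.2) gives $P_nRT=P_{n-p}R$ for $n\in J$. So a curve in the top of $T$ which bounds a disk in $T$ also bounds one in $P_{n-p}R$ for all $n\in J$. By Lemma 3.7 it bounds a disk in $R$, and so it is inessential.

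Put $V_r=RT^r$, and call its top $G_r$. Then $UB^{m+rp}=V_rQ$. So $V_r$ is irreducible, and the surfaces $F,G_0,\dots,G_r$ are incompressible in it.

{\bf Step 4.} {\it For $n\in I$, $n\ge m+p$, let $N=N(n)=\lfloor(n-m)/p\rfloor$. The manifolds $P_nV_N$ are irreducible and fall into finitely many homeomorphism types.}

We have $Y_{n-Np}=P_nV_{N-1}QB^{p-m}$, so $P_nV_N=\rho(Y_{n-Np})$ by Step 3. The index $n-Np$ takes at most $p$ values, and Step 1 applies.

{\bf Step 5.} {\it There are an integer $r$ and a union $\alpha\subset F$ of disjoint essential curves with the following properties.

(i) For each $N\ge r$, the components of $\alpha$ are joined to $G_N$ by disjoint annuli in $V_N$.

(ii) Call $n\in I$ bad if $P_nV_r$ has a meridian $c\subset G_r$ such that each component of $\alpha$ is homotopic in $V_r$ into $G_r-c$. The bad $n$ do not form a large set.}

Let $\Phi_r$ be the characteristic submanifold of $(V_r,F\cup G_r)$. Let $\Omega_r$ be the intersection of $F$ with those components of $\Phi_r$ which are $I$-bundles over surfaces with $\chi<0$. By Lemma 3.5 (3), each of these bundles which meets $F$ is a product running from $F$ to $G_r$. A loop in $\Omega_{r+1}$ is homotopic into $G_{r+1}$, and therefore homotopic in $V_r$ into $G_r$. Applying the enclosing property to loops which fill the components, we see that $\Omega_{r+1}$ can be isotoped into $\Omega_r$. A descending sequence of $\pi_1$-injective subsurfaces, all of whose components have $\chi<0$, is eventually constant up to isotopy.

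Similarly, for each filled torus, the set of slopes joined to $G_r$ by an annulus in $V_r$ decreases with $r$. This set is empty, or consists of one fibre slope, or consists of all slopes (when the component of $V_r$ is $T^2\times[0,1]$). So it too is eventually constant.

Fix $r$ beyond which all these sequences are constant. Let $\alpha$ consist of a pants decomposition of $\Omega_r$, including its boundary curves, and of one of the slopes above on each filled torus which has any. Vertical annuli in $\Phi_N$ give (i).

By Lemma 3.6, a filled torus missing $\alpha$ meets no essential annulus of $V_r$. Let $F^*$ be the union of the components of $F\setminus\Phi_r$ with $\chi<0$. Choose a finite set $\mathcal C$ of rigid curves, consisting of the boundary curves of $F^*$, curves filling $F^*$, and two different slopes on each filled torus missing $\alpha$. Let $\gamma$ be the union of $\partial F^*$ and $\alpha\cap\Omega_r$.

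Suppose $n$ is bad, and take $\Pi\subset V_r$ from Lemma 3.2. By Lemma 3.4,
$$i(\alpha,\Pi\cap F)=0,\qquad\sum_{a\in\mathcal C}i(a,\Pi\cap F)\le C|\chi(\Pi)|,$$
with $C$ independent of $n$. So $P_n$ has a meridian $\mu$ with $i(\mu,\alpha)=0$ and $i(\mu,a)\le C$ for all $a\in\mathcal C$. If $\mu$ lies on a torus, that torus is filled, and these conditions leave finitely many slopes. The other components of $F$ are cut by $\gamma$ into $F^*$, pants, annuli and disks. On them the conditions leave finitely many curves up to Dehn twists along $\gamma$. Now (ii) follows from Lemma 3.5 (2).

{\bf Step 6.} {\it $T$ is a product.}

Take $n\in I$ which is not bad, with $N=N(n)$ very large. Among the systems $\mathcal A\subset V_N$ of annuli given by (i), choose one meeting $G_r\cup\dots\cup G_{N-1}$ in the fewest circles. All these circles are essential in $\mathcal A$ and in the $G_j$. Let $Z$ be obtained from $P_nV_N$ by removing a regular neighborhood $N(\mathcal A)$ of $\mathcal A$ in $V_N$. This neighborhood is a collar on a union of annuli in $G_N\subset\partial(P_nV_N)$. Hence $Z$ is homeomorphic to $P_nV_N$, and by Step 4 it has one of finitely many types.

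Let $\mathcal G$ be the family of components of $G_j\cap Z$, for $r\le j<N$. Their Betti numbers are bounded in terms of $G$. We check the other hypotheses of Lemma 3.1.

If a member of $\mathcal G$ is compressible, there is a compressing disk whose interior misses $\mathcal G$. Its boundary $c$ is essential in some $G_j$. As the $G_j$ are incompressible in $V_N$, we must have $j=r$, and the disk lies in $P_nV_r$. Following each annulus of $\mathcal A$ from $F$ until it first meets $G_r$, we see that $n$ is bad. So the members of $\mathcal G$ are incompressible.

Next consider a complementary region which is a parallelism between a disk or annulus $A\in\mathcal G$ and a surface $A'\subset\partial Z$. Suppose that $A'$ misses $F\cup G_N$. It does not lie in a side of $V_N$, since each $G_j$ meets each side only once. So it lies along one annulus of $\mathcal A$, and both ends of $A$ are on that annulus. Using $A$ as a shortcut then lowers the number of intersection circles, which is impossible. Hence $A'$ contains a component of $(F\cup G_N)\cap\partial Z$. The number of these components is bounded independently of $n$.

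By Lemma 3.1, the number of non-product regions is bounded independently of $n$. So in some copy of $T$ between $G_r$ and $G_{N-1}$, all components of $T\setminus N(\mathcal A)$ are products. Putting back $N(\mathcal A)\cap T$, we see that $T$ is an $I$-bundle whose horizontal boundary is the union of its top and bottom. Since $T$ is anchored, each component of the bottom lies in a product running to the top. The top and the bottom have equally many components, so these products are all of $T$.

Therefore $QB^p=TQ=Q$. Also $Y_{n-m}=(P_nR)Q$ for $n\in I$, $n\ge m$.
\end{proof}

{\bf \S 3.4. The characterization}

{\bf Theorem 3.9} {\it Let $(M,S)$ be as in \S 1, and let $Y$ be a compact 3-manifold. The following are equivalent.

(1) $\widetilde M_S$ embeds in $Y$.

(2) There are fillings $P^\pm$ of $S$, satisfying (2.1) for some $p\ge1$, such that $P^-\cup_SP^+$ embeds in $Y$.

(3) $(\widetilde M_S,\tau^p)\subset(W,f)$ for some $p\ge1$, some compact submanifold $W\subset Y$ and some homeomorphism $f:W\to W$.}

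\begin{proof}
Proposition 2.1 shows that (2) implies (3), and (3) clearly implies (1).

Assume (1), with $Y$ connected. After shrinking $\widetilde M_S$ along a collar of its boundary, each $X_{[m,n]}$ is a locally flat submanifold of ${\rm int}\,Y$. Put
$$Y_n=Y\setminus X_{[-n,n+1]}.$$
This is a filling of $\Sigma=S\sqcup S$, which we identify with $S_{-n}\sqcup S_{n+1}$. Let $B$ be the disjoint union of $X$ and of $X$ turned upside down. In $Y$, the manifold $Y_n$ is obtained by gluing $B$ to $Y_{n+1}$ along its bottom and sides. The sides only add a collar to the bottom, so $Y_n=Y_{n+1}B$.

We next arrange irreducibility. Take the prime decompositions of the components of $Y_n$, and let $Y_n^\circ$ be the disjoint union of the one or two summands which meet $\Sigma$. It is irreducible, and by the uniqueness of prime decompositions it is well defined as a filling. The list of summands of $Y_n$ is obtained from that of $Y_{n+1}$ by replacing $Y_{n+1}^\circ$ with the summands of $Y_{n+1}^\circ B$. So the number of summands is a non-increasing function of $n$. Once it is constant, $Y_n^\circ=Y_{n+1}^\circ B$.

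Apply Proposition 3.8 to this tail of the sequence $Y_n^\circ$. For some $n$ we get $Q=Q^-\sqcup Q^+\subset Y_n^\circ$ with
$$Q^-X^p=Q^-,\qquad X^pQ^+=Q^+.$$
These equations persist if an open ball is removed from each of $Q^\pm$. After doing so, $Q$ embeds in $Y_n$ itself, by an embedding which is the identity on $\Sigma$. Push $Q$ off the rest of $\partial Y_n$. Then $P^-=Q^-$ and $P^+=X_{[-n,n+1]}\cup Q^+$ satisfy (2.1), and $P^-\cup_SP^+\subset Y$.
\end{proof}

Doubling $W$ and $f$ gives the following.

{\bf Corollary 3.10} {\it $\widetilde M_S$ embeds in some compact 3-manifold if and only if $(\widetilde M_S,\tau^p)\subset(Y,f)$ for some $p\ge1$ and some homeomorphism $f$ of a closed 3-manifold $Y$.\hfill\qedsymbol}

\begin{center}{\bf \S 4. The Alexander polynomials of knots with Property $IE$}\end{center}

We normalize Alexander polynomials to lie in $\mathbb Z[t]$ and to have non-zero constant term.

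{\bf Theorem 4.1} {\it Let $\Delta$ be the Alexander polynomial of some knot. The following are equivalent.

(1) $\Delta=\Delta_k$ for a non-fibred knot $k$ with Property $IE$.

(2) $\Delta=\Delta_k$ for a knot $k$ such that $\widetilde E(k)$ embeds in a compact 3-manifold.

(3) Every irreducible factor of $\Delta$ in $\mathbb Z[t]$ has leading coefficient $\pm1$ or constant coefficient $\pm1$.}

\begin{proof}
Clearly (1) implies (2). Assume (2), and take $P^\pm$, $W$, $f$ and $p$ from Theorem 3.9 and Proposition 2.1. The roots of $\Delta$ are the eigenvalues of $\tau_*$ on the finite dimensional space $A=\homo_1(\widetilde E(k);\mathbb Q)$. Some compact piece of $\widetilde E(k)$, and hence each of its translates, carries all of $A$. So every class has representatives on both sides of $S_0$, and by Mayer--Vietoris $\homo_1(S_0;\mathbb Q)$ maps onto $A$.

Let $L^\pm$ be the images of the maps
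$$\partial^\pm:\homo_2(P^\pm,S_0;\mathbb Z)\to\homo_1(S_0;\mathbb Z)\to A.$$
They are finitely generated groups. Since $\homo_2(W,S_0)=\homo_2(P^-,S_0)\oplus\homo_2(P^+,S_0)$, the kernel of $A\to\homo_1(W;\mathbb Q)$ is $\mathbb QL^-+\mathbb QL^+$. Define $\theta$ as the composite
$$\homo_2(P^-,S_0)\stackrel{f_*}{\longrightarrow}\homo_2(fP^-,S_p)\longrightarrow\homo_2(fP^-,X_{[0,p]})\cong\homo_2(P^-,S_0),$$
where the last map is excision. Then $\partial^-\theta=\tau^p_*\partial^-$, so $\tau_*^pL^-\subset L^-$. Symmetrically $\tau_*^{-p}L^+\subset L^+$.

It follows that the eigenvalues of $\tau^p_*$ on $\mathbb QL^-$ are algebraic integers, and those on $\mathbb QL^+$ are inverses of algebraic integers. The remaining eigenvalues are eigenvalues of $f_*$ on $\homo_1(W;\mathbb Q)$, and are algebraic integers because $W$ is compact. So for each root $z$ of $\Delta$, one of $z^{\pm p}$, and hence one of $z^{\pm1}$, is an algebraic integer. As $\Delta(1)=\pm1$, the factors of $\Delta$ are primitive, and (3) follows.

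Assume (3). Let $\phi$ be the product, with multiplicities, of the monic irreducible factors whose constant coefficient is not $\pm1$. By the symmetry of $\Delta$, up to a unit
$$\Delta(t)=\phi(t)\phi(t^{-1})\psi(t),$$
where $\psi$ is monic and symmetric, and $\phi(1),\psi(1)\in\{\pm1\}$. By Burde \cite{Bu}, every such $\psi$ is the polynomial of a fibred knot $k_2$. There is also a non-fibred knot $k_1$ with Property $IE$ and polynomial $\phi(t)\phi(t^{-1})$. If $\phi\ne1$, it is given by Proposition 2.2, and it is non-fibred because its polynomial is not monic. If $\phi=1$, it is given by \cite[Corollary 3.6]{JNWZ}. By \cite[Lemma 4.1]{JNWZ}, the sum of a knot with Property $IE$ and a fibred knot has Property $IE$. So the non-fibred knot $k_1\#k_2$ satisfies (1).
\end{proof}

{\bf Corollary 4.2} {\it In each of the following cases, $\widetilde E(k)$ embeds in no compact 3-manifold:

(1) $\Delta_k$ has a symmetric irreducible factor whose leading coefficient is not $\pm1$;

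(2) $\Delta_k$ has degree 2 and is not $t^2-t+1$, $t^2-3t+1$ or $2t^2-5t+2$, up to sign;

(3) $k$ is a non-fibred special alternating knot.}

\begin{proof}
(1) is immediate from Theorem 4.1.

(2) The first two polynomials listed are the only monic knot polynomials of degree 2. A non-monic one satisfying Theorem 4.1 (3) has the form $\pm(t-w)(wt-1)$ with $w\ne0$, and $\Delta_k(1)=\pm1$ forces $w=2$.

(3) By Murasugi \cite{Mu2}, the signature of a special alternating knot is $\pm\deg\Delta_k$. So all roots of $\Delta_k$ lie on the unit circle, and all its irreducible factors are symmetric. By \cite{Mu1}, an alternating knot with monic Alexander polynomial is fibred. Hence (1) applies.
\end{proof}

\end{document}
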